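\documentclass[onecolumn,journal,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\RM}{\mathscr{R}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}

\begin{document}

\title{Every Linear Code Is a Minor of a Polar Code:\\ Decoding and Counting in Decreasing Monomial Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
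\maketitle

\begin{abstract}
Polar codes are decreasing monomial codes, and the minimum weight codewords of such codes are counted by a closed formula. We study whether this structure also makes maximum likelihood decoding or the full weight distribution tractable. To a decreasing monomial code of length $N$ we attach its width $\tau$, the largest number of mixed nodes on a level of its successive cancellation tree. Both problems can be solved in time $4^{\tau}N^{O(1)}$. We prove conversely that if $\tau\geq N^{\delta}$, then every binary linear code of length at most $N^{c(\delta)}$ is obtained from the code by puncturing and shortening. The width therefore separates the decreasing monomial codes that can be decoded in time $2^{N^{o(1)}}$ from those whose decoding is NP-hard. Polar codes fall on the hard side for every nontrivial symmetric channel and every rate bounded away from $0$ and $1$. For them we prove NP-hardness under deterministic reductions even with hard decisions. Finally, we show that computing the weight distribution of a decreasing monomial code is \#P-hard, even if one only asks how many codewords have weight divisible by $8$.
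\end{abstract}

\begin{IEEEkeywords}
Polar codes, decreasing monomial codes, code minors, maximum likelihood decoding, weight distribution, computational complexity.
\end{IEEEkeywords}

\section{Introduction}

{\bf Polar codes and decreasing monomial codes.}
Ar{\i}kan's polar codes \cite{A09} reach the capacity of symmetric channels under successive cancellation decoding. Bardet, Dragoi, Otmani and Tillich \cite{BDOT16} showed that, whatever the channel, the monomials generating a polar code form a decreasing set for a certain partial order (see also \cite{S16}). From this single fact they derived a large permutation group and a formula for the number of minimum weight codewords. They proposed to use this structure to decode better and to analyse maximum likelihood (ML) performance. Two basic questions follow. Does the structure allow efficient optimal decoding? Does the counting formula extend to all weights?

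The second question has a substantial literature. Formulas are known for the weights below twice the minimum distance \cite{DRY23,YLZWYM24}; see \cite{RD26} for a recent account. Yao, Fazeli and Vardy \cite{YFV24} compute the whole distribution with the help of the permutation group, in time that is exponential in general.

As for the first question, ML decoding is NP-hard for general linear codes \cite{BMT78}, even with preprocessing \cite{BN90}. Hardness is also known for Reed-Solomon codes over large fields \cite{GV05,WZ26} and for codes built from LDPC codes \cite{XH07}. In these results the reduction chooses the code. The same is true of polar codes with dynamic frozen symbols, which represent all linear codes of length $2^m$ \cite{TM16}. Ar{\i}kan's construction gives no such freedom. The channel, the length and the dimension determine the code, and the instance must be written entirely in the received word. We know of no published hardness result for ML decoding of these codes, or for the weight distribution of decreasing monomial codes.

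{\bf Wide codes contain all short codes.}
Call a node of the successive cancellation tree \emph{mixed} if it has both a frozen bit and an information bit below it. The \emph{width} $\tau$ of a code is the largest number of mixed nodes on one level. The classical recursive trellis method \cite{FYKL98} decodes a decreasing monomial code of length $N$ in time $4^{\tau}N^{O(1)}$. Our main structural result (Theorem~\ref{th:minor}) is a converse. If $\tau\geq N^{\delta}$, then \emph{every} binary linear code of length at most $N^{c}$ is obtained from the code by puncturing and shortening, where $c>0$ depends only on $\delta$. All polar codes of rate bounded away from $0$ and $1$ are wide in this sense (Theorem~\ref{th:polarwide}). It follows, with no complexity assumption, that they have no small trellis in any coordinate order and no small exact linear programming decoder.

{\bf The complexity of ML decoding.}
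These results classify the decreasing monomial codes.
\begin{itemize}
\item If $\tau=N^{o(1)}$, then ML decoding takes time $2^{N^{o(1)}}$.
\item If $\tau\geq N^{\delta}$, then soft decision ML decoding is NP-hard, even to approximate within a constant factor. On the binary symmetric channel (BSC) it is NP-hard under randomized reductions (Theorem~\ref{th:generalhard}).
\end{itemize}
Every sequence of codes is in the first case or has a subsequence in the second. For polar codes we remove the randomness (Theorem~\ref{th:polarhard}). A polynomial time ML decoder on the BSC for the polar codes of one fixed nontrivial channel and one fixed rate, whether below, at or above capacity, would imply $\mathrm{P}=\mathrm{NP}$. The proof steers the polarization process so as to expose a wide code concatenated with a long repetition code.

{\bf The complexity of the weight distribution.}
Here there is no received word, so the instance has to be written in the decreasing set itself. We show that the weights modulo $8$ of a suitable decreasing monomial code count the independent sets of any given bipartite graph (Theorem~\ref{th:weights}). The weight distribution is therefore \#P-hard to compute. This remains true near any prescribed rate, and for the weights up to $N^{\varepsilon}$ alone. Unless $\mathrm{FP}=\#\mathrm{P}$, the formula of \cite{BDOT16} has no efficiently computable extension to all weights.

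{\bf Scope and open questions.}
The decoding results concern worst case received words, and say nothing against successive cancellation on typical noise. The counting result concerns the whole class of decreasing monomial codes. A fixed channel has only $N$ polar codes of length $N$, whose weight distributions fit in a table of polynomial size. We have not optimized any exponent. We leave open whether the reduction on the BSC can be made deterministic for all wide codes, and whether Theorem~\ref{th:minor} holds with $n=\tau^{c}$ for an absolute constant $c$.

\section{Monomial Codes, Polar Codes and Minors}

We follow the formalism of \cite{BDOT16}. Logarithms are in base $2$, $h_2$ is the binary entropy function, and $N=2^m$.

{\bf Decreasing monomial codes.}
A word of length $N$ is a function $\F_2^m\to\F_2$, that is, a multilinear polynomial in $x_0,\dots,x_{m-1}$. Its Hamming weight is written $|\cdot|$. We identify a point of $\F_2^m$ with its support and put $x^A=\prod_{i\in A}x_i$. By M\"obius inversion,
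\begin{equation}\label{eq:mobius}
\text{the coefficient of $x^A$ in $P$ equals }\sum_{B\subseteq A}P(B).
\end{equation}
Let $\Mon_m$ be the set of all monomials, and $\Mon_S$ the set of those whose variables have indices in $S$. For $I\subseteq\Mon_m$, the code $\CC(I)$ is the span of $I$. The order $\preceq$ is generated by the relations
\[
f\preceq fx_i \quad\text{and}\quad fx_i\preceq fx_j\qquad (i<j \text{ in the second, and } x_i,x_j\nmid f).
\]
The set $I$ is \emph{decreasing} if it is closed downwards under $\preceq$. The Reed-Muller code $\RM(r,m)$, spanned by the monomials of degree at most $r$, is an example. An algorithm receives $I$ as a list of $N$ bits.

\medskip
{\bf Polar codes.}
Let $W$ be a binary-input memoryless symmetric channel and $Z(W)$ its Bhattacharyya parameter. We call $W$ \emph{nontrivial} if $0<Z(W)<1$. Ar{\i}kan's transforms of a channel $V$ with $Z=Z(V)$ satisfy
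\begin{equation}\label{eq:Z}
Z(V^+)=Z^2,\qquad Z\sqrt{2-Z^2}\leq Z(V^-)\leq 2Z-Z^2,
\end{equation}
see \cite[Proposition 5]{A09} and, for the lower bound, \cite{RU08,HAU14}. For $g\in\Mon_m$, the channel $W^g$ is obtained in $m$ steps, indexed by $i=m-1,\dots,0$ in this order. Step $i$ applies the minus transform if $x_i\mid g$ and the plus transform otherwise. The \emph{polar code} of dimension $k$ for $W$ is $\CC(I)$, where $I$ consists of $k$ monomials with the smallest values of $Z(W^g)$. It is proved in \cite{BDOT16} that $f\preceq g$ implies $Z(W^f)\leq Z(W^g)$. We break ties in any way that makes $I$ decreasing.

\medskip
{\bf Minors and sections.}
A \emph{minor} of a code is obtained by keeping the codewords that vanish on a set of \emph{shortened} positions, and then deleting these positions together with a set of \emph{punctured} ones. A minor of a minor is a minor.

\begin{definition}
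Let $I$ be decreasing, let $S$ be a set of indices, and let $g$ be a monomial with no variable indexed by $S$. The corresponding \emph{section} of $I$ is
\[
I_{S,g}\eqdef\{f\in\Mon_S \mid fg\in I\}.
\]
\end{definition}
A section is a decreasing set in $|S|$ variables, which we keep in their original order. Below, $d$ denotes Hamming distance.

\begin{lemma}\label{lem:section}
The code $\CC(I_{S,g})$ is a minor of $\CC(I)$. Moreover, for every word $y$ in the variables of $S$,
\[
d\big(yg,\CC(I)\big)=2^{\,m-|S|-\deg g}\; d\big(y,\CC(I_{S,g})\big).
\]
\end{lemma}
\begin{IEEEproof}
Call the variables outside $S$ and $g$ \emph{free}, and let $e$ be their number. Puncture the points where a free variable is nonzero, and then shorten those where $g=0$. The surviving words are the products $Pg$ in which $P$ is spanned by $I_{S,g}$. This proves the first claim.

If $c\in\CC(I_{S,g})$, then $cg\in\CC(I)$ and $|yg+cg|=2^e|y+c|$. Conversely, let $c\in\CC(I)$. Fix a value $v$ of the free variables and sum over all values of the variables of $g$. This operation kills the monomials not divisible by $g$. Since $I$ is closed under taking divisors, it sends $c$ to a word $c_v\in\CC(I_{S,g})$. It sends $yg$ to $y$, and it does not increase weights. Hence $|yg+c|\geq\sum_v|y+c_v|$.
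\end{IEEEproof}

\medskip
{\bf Decoding problems.}
In \emph{soft decision} ML decoding we are given a word $y$ and integer reliabilities $\omega(u)\geq0$, proportional to the absolute log-likelihood ratios. We must find a codeword $c$ that minimizes
\[
d_\omega(y,c)\eqdef\sum_{u:\;y(u)\neq c(u)}\omega(u).
\]
ML decoding on the BSC is the case $\omega\equiv1$.

\section{The Width of a Decreasing Monomial Code}

\begin{definition}
Let $I\subseteq\Mon_m$ be decreasing. For $0\leq j\leq m$, put
\[
\Phi_j(I)\eqdef\{f\in\Mon_{\{j,\dots,m-1\}} \mid f\in I \text{ and } f\,x_0\cdots x_{j-1}\notin I\}.
\]
The \emph{width} of $I$ is $\tau(I)\eqdef\max_j|\Phi_j(I)|$.
\end{definition}
The elements of $\Phi_j(I)$ are the mixed nodes at depth $m-j$ of the successive cancellation tree.

\begin{example}
If $I$ consists of the monomials not divisible by $x_{m-1}$, then $\CC(I)$ is a direct sum of repetition codes and $\tau(I)=1$. For $\RM(r,m)$ we have $|\Phi_1|=\binom{m-1}{r}$.
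\end{example}

Codes of small width are easy. The following is the recursive trellis method of \cite{FYKL98} in the present notation; see \cite{K09} for general tree realizations.

\begin{proposition}\label{prop:trellis}
Soft decision ML decoding of $\CC(I)$, and the computation of its weight distribution, can be done with $4^{\tau(I)}N^{O(1)}$ arithmetic operations.
\end{proposition}

Codes of large width contain everything.

\begin{theorem}\label{th:minor}
Let $n\geq1$ and $k=64\lceil\log(4n^2)\rceil$. If $I\subseteq\Mon_m$ is decreasing and
\begin{equation}\label{eq:hyp}
\tau(I)>m\sum_{i<k}\binom mi,
\end{equation}
then every binary linear code $\DD$ of length $n$ is a minor of $\CC(I)$. The shortened and punctured positions can be computed from $I$ and $\DD$ in time $N^{O(1)}$.

In particular, for every $\delta>0$ there is $c>0$ such that, for large $N$, the conclusion holds whenever $\tau(I)\geq N^\delta$ and $n\leq N^c$.
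\end{theorem}

Linear programming decoders for polar codes were studied in \cite{GKG10}. The theorem rules out exact ones of small size for all wide codes.

\begin{corollary}
For every $\delta>0$ there is $c>0$ with the following property. Let $N$ be large and $\tau(I)\geq N^\delta$. Then every polytope that projects onto the convex hull of $\CC(I)$ has at least $2^{N^c}$ facets. Every trellis for $\CC(I)$, in any coordinate order, has at least $2^{N^c}$ edges.
\end{corollary}
\begin{IEEEproof}
The cuts of the complete graph on $q$ vertices form a linear code of length $\binom q2$. Every polytope that projects onto its convex hull has $2^{\Omega(q)}$ facets \cite{FMPTW15}. By Theorem~\ref{th:minor} this code is a minor of $\CC(I)$ for some $q=N^{\Omega(1)}$. Shortening takes a face and puncturing is a projection, which proves the first claim. The unit flows through a trellis form a polytope that projects onto the convex hull of the code and has at most one facet per edge.
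\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop:trellis}}

Consider the following two codes in the variables $x_j,\dots,x_{m-1}$. The code $\CC_j$ is spanned by the monomials $f\in I$, and its subcode $\DD_j$ by those with $fx_0\cdots x_{j-1}\in I$. The quotient has dimension $|\Phi_j(I)|$, and $\CC_0=\DD_0=\CC(I)$. Splitting a word according to the value of $x_j$ gives
\[
\DD_{j+1}\times\DD_{j+1}\subseteq\DD_j\subseteq\CC_j\subseteq\CC_{j+1}\times\CC_{j+1}.
\]
Each coset of $\DD_j$ in $\CC_j$ is therefore a disjoint union of products of two cosets of $\DD_{j+1}$ in $\CC_{j+1}$. There are at most $4^{\tau(I)}$ such products in all, and linear algebra tells which coset, if any, contains each one.

For $j=m,\dots,0$, for each subcube obtained by fixing $x_0,\dots,x_{j-1}$, and for each coset of $\DD_j$ in $\CC_j$, compute a word of the coset of least cost on that subcube. It is the best of the concatenations of two words found at level $j+1$. There are fewer than $2N$ subcubes. For the weight distribution, replace minima of sums by sums of products of weight enumerators.

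\subsection{Proof of Theorem \ref{th:minor}}

We first extract from $\CC(I)$ the codes whose parity-check matrices record inclusions between sets.

\begin{lemma}\label{lem:inclusion}
There is a family $\Fc$ of at least $\tau(I)/m$ subsets of $\{0,\dots,m-1\}$ with the following property. Let $\Ac\subseteq\Fc$, and let $\Bc$ be a family of sets each contained in some member of $\Ac$. Then the code with parity-check matrix
\[
\big(\mathbf 1[B\subseteq A]\big)_{A\in\Ac,\;B\in\Bc}
\]
is a minor of $\CC(I)$.
\end{lemma}
\begin{IEEEproof}
Choose $j$ with $|\Phi_j(I)|=\tau(I)$. For each $f\in\Phi_j(I)$ there is $i<j$ such that $fx_0\cdots x_{i-1}\in I$ and $fx_0\cdots x_i\notin I$. Fix a value of $i$ that serves at least $\tau(I)/m$ monomials, and let $\Fc$ be the family of their index sets. Let $J$ be the section $I_{S,g}$ with $S=\{i\}\cup\{j,\dots,m-1\}$ and $g=x_0\cdots x_{i-1}$. For $A\in\Fc$ we have
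\begin{equation}\label{eq:critical}
x^A\in J,\qquad x_ix^A\notin J,\qquad x_ix^B\in J\ \text{ for all } B\subsetneq A.
\end{equation}
The last assertion holds because $i$ is smaller than every element of $A$, so that $x_ix^B\preceq x^A$.

Let $\Delta$ be the family of all subsets of the sets $A\cup\{i\}$ with $A\in\Ac$. View it as a set of points, and puncture $\CC(J)$ outside it. The monomials $x^B$ with $B\notin\Delta$ vanish on $\Delta$, and those with $B\in\Delta$ form a basis of the functions on $\Delta$. By \eqref{eq:critical}, the basis elements outside $J$ are exactly the $x_ix^A$ with $A\in\Ac$. By \eqref{eq:mobius}, the punctured code is thus defined by the equations
\[
\sum_{B\subseteq A\cup\{i\}}c(B)=0\qquad(A\in\Ac).
\]
Shortening the points of $\Delta\setminus\Bc$ gives the required code. We conclude with Lemma~\ref{lem:section}.
\end{IEEEproof}

We also need a cover-free family, obtained from a code in the manner of Kautz and Singleton \cite{KS64}.

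\begin{lemma}\label{lem:coverfree}
For $b\geq1$, one can construct in time $2^{O(b)}$ a family of $2^b$ subsets of a set of size $64b$, none of which is contained in the union of three or fewer others.
\end{lemma}
\begin{IEEEproof}
Consider the words of length $b$ over an alphabet of size $64$. The proportion of them that agree with a given word in at least $b/3$ positions is at most $2^b64^{-b/3}=2^{-b}$. A greedy choice gives $2^b$ words, any two of which agree in fewer than $b/3$ positions. Represent a word $w$ by the set $\{(i,w_i)\mid 1\leq i\leq b\}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:minor}]
Let $(a_{pq})$ be an $n\times n$ parity-check matrix of $\DD$, possibly with redundant rows. Consider the linear system
\[
z_q+z'_q=0,\qquad s_{p,0}=0,\qquad s_{p,n}=0,\qquad s_{p,q}+s_{p,q-1}+a_{pq}z_q=0\qquad(1\leq p,q\leq n).
\]
It has at most $4n^2$ unknowns. Each unknown occurs in some equation, and each equation involves at most three unknowns. The projection of its solution space onto $(z_1,\dots,z_n)$ is $\DD$.

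Take $\Fc$ from Lemma~\ref{lem:inclusion}. The Sauer--Shelah lemma \cite{S72,Sh72} states that a family of more than $\sum_{i<k}\binom mi$ subsets of an $m$-set shatters a set $Q$ of size $k$: every subset of $Q$ is of the form $A\cap Q$ with $A$ in the family. By \eqref{eq:hyp} it applies to $\Fc$. Using Lemma~\ref{lem:coverfree}, assign to the unknowns $v$ distinct sets $B_v\subseteq Q$ that form a cover-free family. For each equation $E$, choose $A_E\in\Fc$ with
\[
A_E\cap Q=\bigcup_{v\text{ occurs in }E}B_v .
\]
Then $B_v\subseteq A_E$ if and only if $v$ occurs in $E$. By Lemma~\ref{lem:inclusion} the solution space of the system is a minor of $\CC(I)$, and hence so is $\DD$. All choices can be made by exhaustive search in time $N^{O(1)}$, since \eqref{eq:hyp} forces $k\leq m$.

For the last assertion, choose $0<\gamma<1/2$ with $h_2(\gamma)<\delta$ and put $c=\gamma/200$. If $n\leq N^c$ and $m$ is large, then $k\leq\gamma m$. The right-hand side of \eqref{eq:hyp} is then at most $mN^{h_2(\gamma)}<N^\delta$.
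\end{IEEEproof}

\section{Polar Codes Are Wide}

In this section we fix a nontrivial channel $W$ and $\varepsilon>0$. The code $\CC(I)$ is a polar code for $W$ whose rate lies in $[\varepsilon,1-\varepsilon]$, and $m$ is large in terms of $W$ and $\varepsilon$.

\begin{theorem}\label{th:polarwide}
We have $\tau(I)\geq N^{1/1300}$. Hence every binary linear code of length at most $N^c$ is a minor of $\CC(I)$, where $c>0$ is an absolute constant.
\end{theorem}

We will prove a stronger statement, which is needed for decoding on the BSC.

\begin{proposition}\label{prop:repetition}
Let $\ell=4\lfloor m/400\rfloor$. There are an interval $S$ of $\ell$ indices, a set $R$ of $\ell$ other indices, and a monomial $g$ with no variable indexed by $S\cup R$, such that
\begin{enumerate}
\item $\tau(I_{S,g})\geq2^{\ell/12}$;
\item no monomial of $I_{S\cup R,\,g}$ involves a variable indexed by $R$.
\end{enumerate}
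\end{proposition}
The second property says that $\CC(I_{S\cup R,g})$ is the code $\CC(I_{S,g})$ with every position repeated $2^\ell$ times.

\subsection{Proof of Proposition \ref{prop:repetition}}

Put $L(V)=-\log Z(V)$ and $K(V)=-\log(1-Z(V))$. From \eqref{eq:Z} we get
\begin{gather}
1-Z(V^-)^2\leq\big(1-Z(V)^2\big)^2,\label{eq:minus}\\
L(V^+)=2L(V),\qquad L(V^-)\leq L(V),\label{eq:L}\\
K(V)-1\leq K(V^+)\leq K(V),\qquad 2K(V)-2\leq K(V^-)\leq2K(V).\label{eq:K}
\end{gather}
The lower bound on $K(V^-)$ follows from \eqref{eq:minus} and $1-Z\leq 1-Z^2\leq2(1-Z)$. We identify a monomial with its sequence of $m$ signs.

The first lemma moves the threshold of the code to a fixed range, however extreme that threshold is.

\begin{lemma}\label{lem:tail}
There is a sequence of $t\leq0.7m$ signs, called the \emph{tail}, with the following property. Let $V$ be obtained from $W$ by a sequence of $m-t$ signs. This sequence followed by the tail belongs to $I$ if $Z(V)<1/4$, and does not belong to $I$ if $Z(V)>7/8$.
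\end{lemma}
\begin{IEEEproof}
Let $\theta=\max_{f\in I}Z(W^f)$, so that $Z(W^f)<\theta$ implies $f\in I$ and $Z(W^f)>\theta$ implies $f\notin I$. All but $o(N)$ monomials have degree between $0.4m$ and $0.6m$. Both $I$ and its complement therefore contain such a monomial. By \eqref{eq:L} and \eqref{eq:K},
\[
-\log\theta\leq2^{0.6m}L(W),\qquad-\log(1-\theta)\leq2^{0.6m}K(W).
\]
Let $\Lambda\geq1$ be the larger of the two left-hand sides, and let $t=\lfloor\log\Lambda\rfloor$. Then $t\leq0.7m$ and $2^t\leq\Lambda<2^{t+1}$.

If $\theta\leq1/2$, let the tail consist of $t$ plus signs. It multiplies $L$ by $2^t$. The result exceeds $\Lambda=-\log\theta$ when $Z(V)<1/4$, and is less than $\Lambda$ when $Z(V)>7/8$.

If $\theta>1/2$, let the tail consist of $t$ minus signs. When $Z(V)<1/4$ we have $K(V)<1$, so by \eqref{eq:K} the final value of $K$ is less than $2^t\leq\Lambda=-\log(1-\theta)$. When $Z(V)>7/8$ we have $1-Z(V)^2<1/4$, so by \eqref{eq:minus} the final value of $K$ exceeds $2^{t+1}>\Lambda$.
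\end{IEEEproof}

The second lemma produces mixed nodes. Its potential function argument is of the kind used in \cite{HAU14}.

\begin{lemma}\label{lem:window}
Let $1/4\leq Z(V)\leq3/4$, and let $h$ be large. At least $2^{h/3}$ sequences of $h$ signs lead from $V$ to a channel with the following two properties: $3h$ further plus steps give $Z<1/4$, and $3h$ further minus steps give $Z>7/8$.
\end{lemma}
\begin{IEEEproof}
Let $\varphi=Z(1-Z)$. For any channel $U$ with $Z=Z(U)$, \eqref{eq:Z} gives
\[
\varphi(U^+)+\varphi(U^-)\geq\varphi(U)\Big(Z(1+Z)+(1-Z)\sqrt{2-Z^2}\Big).
\]
By concavity, $\sqrt{2-Z^2}\geq1.4-0.4Z$ on $[0,1]$. The bracket is thus at least $1.4-0.8Z+1.4Z^2\geq9/7$. Hence the sum of $\varphi$ over the $2^h$ descendants of $V$ at depth $h$ is at least $\frac3{16}(9/7)^h$. Those with $\varphi<2^{-h}$ contribute at most $1$ in total, and each of the others contributes at most $1/4$. Since $9/7>2^{1/3}$, at least $2^{h/3}$ descendants satisfy $2^{-h}\leq Z\leq1-2^{-h}$.

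For such a descendant, $3h$ plus steps give $Z\leq\exp(-2^{2h})$. By \eqref{eq:minus}, $3h$ minus steps give $1-Z\leq\exp(-2^{h})$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:repetition}]
Starting from $W$, we choose the first $m-t-\ell$ signs in three phases.

\emph{Phase 1.} Take minus steps until $K\geq m/20$. By \eqref{eq:minus} this takes $O(\log m)$ steps. By \eqref{eq:K} the value $K_0$ reached is at most $m/10$.

\emph{Phase 2.} Take plus steps until $Z\leq3/4$, that is, $K\leq2$. Their number $p$ satisfies
\[
K_0-2\leq p\leq K_0+1.
\]
The lower bound follows from \eqref{eq:K}. The upper bound holds because $p'$ plus steps give $Z\leq\exp(-2^{p'-K_0})$. At the end of this phase $9/16<Z\leq3/4$.

\emph{Phase 3.} Take a plus step if $Z>1/2$ and a minus step otherwise, until the total number of steps is $m-t-\ell$. There is room for this phase, since the first two take at most $m/10+O(\log m)$ steps. By \eqref{eq:Z}, $Z$ stays in $[1/4,3/4]$. There are never three consecutive plus steps, because $(3/4)^4<1/2$.

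Let $S$ index the next $\ell$ steps, and let the tail occupy the last $t$. Let $R$ index the first $\ell$ steps of Phase 2. Let $g$ be the product of the variables at which the three phases and the tail take a minus step. Lemma~\ref{lem:window} with $h=\ell/4$, together with Lemma~\ref{lem:tail}, gives $|\Phi_{3h}(I_{S,g})|\geq2^{\ell/12}$. This is the first property.

For the second, let $i$ be the smallest index in $R$ and follow the signs of the monomial $gx_i$. They differ from those of $g$ only at the $\ell$-th step of Phase 2, which is now a minus step. Before that step $K\geq K_0-\ell+1$, so after it $K\geq2(K_0-\ell)$. The remaining $p-\ell$ plus steps leave $K\geq K_0-\ell-1$.

The signs of Phase 3 form groups of at most two plus steps followed by a minus step, the last group being possibly incomplete. A complete group sends a value $K\geq6$ to at least $2(K-2)-2\geq K$. So Phase 3 lowers $K$ by at most $2$. After the $\ell$ plus steps indexed by $S$ we have
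\[
K\geq K_0-2\ell-3>3.
\]
Thus $Z>7/8$, and $gx_i\notin I$ by Lemma~\ref{lem:tail}. If $f\in\Mon_{S\cup R}$ involves a variable indexed by $R$, then $gx_i\preceq gf$, and so $gf\notin I$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{th:polarwide}}

Let $g'$ be the part of $g$ whose indices lie above the interval $S$, and let $f\in\Phi_j(I_{S,g})$. Let $j'$ be the index in $\{0,\dots,m\}$ that corresponds to the level $j$ of $S$. The monomial $g'f$ divides $gf$, so it lies in $I$. The monomial $g'fx_0\cdots x_{j'-1}$ is a multiple of a monomial outside $I$, so it lies outside $I$. Hence $g'f\in\Phi_{j'}(I)$, and $\tau(I)\geq\tau(I_{S,g})\geq2^{\ell/12}\geq N^{1/1300}$. The second assertion follows from Theorem~\ref{th:minor}.

\section{Maximum Likelihood Decoding}

An instance of the \emph{nearest codeword problem} consists of a binary linear code $\DD$ of length $n$, a word $y_0$ and an integer $T_0$. The question is whether $d(y_0,\DD)\leq T_0$. This problem is NP-complete \cite{BMT78}, and $d(y_0,\DD)$ is NP-hard to approximate within any constant factor \cite{ABSS97}.

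\begin{definition}
A class of decreasing monomial codes is \emph{hard on the BSC} if there are $c>0$ and an algorithm running in time $N^{O(1)}$ with the following behavior. It receives a sufficiently long code $\CC(I)$ of the class and an instance $(\DD,y_0,T_0)$ with $n\leq N^c$. It outputs a word $y$ and a number $T$ such that
\[
d(y,\CC(I))\leq T\iff d(y_0,\DD)\leq T_0 .
\]
The class is \emph{hard for soft decisions} if the same holds with $d_\omega$ on the left, for reliabilities $\omega$ that the algorithm also outputs.
\end{definition}

\begin{remark}
Take any sequence in a hard class with one code $\CC(I_m)$ for each large $m$. If $I_m$ can be computed in time $N^{O(1)}$, then the decision version of ML decoding for this sequence is NP-complete under many-one reductions. Even without that assumption, a polynomial time ML decoder for the sequence implies $\mathrm P=\mathrm{NP}$. Indeed the decoder reveals $I_m$: a monomial lies in $I_m$ exactly when the decoder returns it unchanged. Likewise, a decoder with unlimited preprocessing and polynomial size implies $\mathrm{NP}\subseteq\mathrm{P/poly}$.
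\end{remark}

\begin{theorem}\label{th:polarhard}
Let $W$ be a nontrivial channel and $\varepsilon>0$. The class of polar codes for $W$ with rate in $[\varepsilon,1-\varepsilon]$ is hard on the BSC.
\end{theorem}

\begin{theorem}\label{th:generalhard}
Let $\delta>0$, and consider the class of decreasing monomial codes with $\tau(I)\geq N^\delta$.
\begin{enumerate}
\item It is hard for soft decisions. The reduction also shows that approximating $\min_c d_\omega(y,c)$ within a constant factor is as hard as approximating $d(y_0,\DD)$ within that factor.
\item It is hard on the BSC for a randomized algorithm whose failure probability tends to $0$.
\end{enumerate}
\end{theorem}

Both proofs start from the same observation. Suppose that $\DD$ is a minor of a code $\CC$. Let $y_1$ equal $y_0$ on the positions of $\DD$ and $0$ elsewhere. Let $\omega$ equal $1$ on the positions of $\DD$, $n+1$ on the shortened positions, and $0$ on the punctured ones. A codeword that is nonzero at a shortened position costs more than $n$. The other codewords restrict to the words of $\DD$. Therefore
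\begin{equation}\label{eq:soft}
\min_{c\in\CC}d_\omega(y_1,c)=d(y_0,\DD).
\end{equation}

\subsection{Proof of Theorem \ref{th:polarhard}}

The conclusions of Proposition~\ref{prop:repetition} depend only on $I$. We can thus find a suitable triple $(S,R,g)$ by trying at most $4^m$ candidates. If $c$ is small enough and $n\leq N^c$, then $n+1\leq2^{\ell-1}$, and Theorem~\ref{th:minor} exhibits $\DD$ as a minor of $\CC=\CC(I_{S,g})$. Take $y_1$ and $\omega$ as in \eqref{eq:soft}.

Define a word $y_2$ on $\F_2^S\times\F_2^R$ as follows. For each $u\in\F_2^S$, let $y_2(u,v)=y_1(u)$ for exactly $2^{\ell-1}+\omega(u)$ values of $v$. The codewords of $\CC(I_{S\cup R,g})$ are the words $(u,v)\mapsto c(u)$ with $c\in\CC$. The distance from $y_2$ to such a word is
\[
T_1+2\,d_\omega(y_1,c),\qquad\text{where } T_1=\sum_u\big(2^{\ell-1}-\omega(u)\big).
\]
By \eqref{eq:soft} and Lemma~\ref{lem:section},
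\[
d\big(y_2g,\CC(I)\big)=2^{\,m-2\ell-\deg g}\big(T_1+2\,d(y_0,\DD)\big).
\]
We output $y=y_2g$ and $T=2^{m-2\ell-\deg g}(T_1+2T_0)$.

\subsection{Proof of Theorem \ref{th:generalhard}}

The first part follows from Theorem~\ref{th:minor} and \eqref{eq:soft}, which preserves the optimum exactly.

For the second part we no longer have a repetition code at our disposal. We replace it by a code of very low rate, on which biased random bits can play the role of reliabilities. Fix $0<\eta<1/18$ with $h_2(9\eta)\leq\delta/2$, and let $\ell=\lfloor\eta m\rfloor$.

\begin{lemma}\label{lem:room}
Let $m$ be large and $\tau(I)\geq N^\delta$. There are a set $S$ of at most $\ell$ indices, a set $R$ of $9\ell$ indices all larger than those of $S$, and a monomial $g$ with no variable indexed by $S\cup R$, such that $\tau(I_{S,g})\geq2^{\delta\ell/5}$.
\end{lemma}
\begin{IEEEproof}
Choose $j$ with $|\Phi_j(I)|\geq N^\delta$. Write the members of $\Phi_j(I)$ as sequences of signs, from index $m-1$ down to index $j$. The \emph{head} of a sequence is its shortest prefix with $9\ell$ plus signs, or the whole sequence if there is no such prefix. A head is determined by the positions of its plus signs, so there are at most $N^{h_2(9\eta)}\leq N^{\delta/2}$ heads. Some head is shared by at least $N^{\delta/2}$ members. It is then a proper prefix, and we let $R$ index its plus signs.

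Cut the indices from the end of this head down to $j$ into at most $2m/\ell$ intervals of at most $\ell-1$ indices. The number of members with this head is at most the product, over the intervals, of the largest number of ways in which a prefix can be continued through the interval. So there are an interval $S'$ and a prefix $g'$, extending the head and ending just before $S'$, that has at least $2^{\delta\ell/4}$ continuations $f\in\Mon_{S'}$.

Let $j'=\min S'$. Each $g'f$ is a prefix of a member of $\Phi_j(I)$, so $g'f\in I$ and $g'fx_0\cdots x_{j'-1}\notin I$. For some $i<j'$, at least $2^{\delta\ell/4}/m$ of these $f$ satisfy
\[
g'fx_0\cdots x_{i-1}\in I,\qquad g'fx_0\cdots x_{i}\notin I.
\]
Take $S=S'\cup\{i\}$ and $g=g'x_0\cdots x_{i-1}$. Then $|\Phi_1(I_{S,g})|\geq2^{\delta\ell/4}/m\geq2^{\delta\ell/5}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the second part of Theorem \ref{th:generalhard}]
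Find $(S,R,g)$ by exhaustive search. We have $\delta\ell/5\leq|S|\leq\ell$. If $c$ is small enough and $n\leq N^c$, then $n+1\leq2^\ell$, and Theorem~\ref{th:minor} exhibits $\DD$ as a minor of $\CC=\CC(I_{S,g})$. Take $y_1$ and $\omega$ as in \eqref{eq:soft}, and let $J=I_{S\cup R,g}$.

Since $I_{S,g}$ has positive width, $x^S\notin J$. Every monomial of $\Mon_{S\cup R}$ of degree at least $|S|$ is $\succeq x^S$, because the indices of $R$ are larger than those of $S$. Hence
\[
\dim\CC(J)\leq\sum_{i\leq\ell}\binom{10\ell}{i}\leq(10e)^\ell\leq2^{5\ell}.
\]
Choose the bits $y_2(u,v)$, for $(u,v)\in\F_2^S\times\F_2^R$, independently. The bit $y_2(u,v)$ equals $y_1(u)$ with probability $\frac12(1+\omega(u)2^{-\ell})$. For every $c\in\CC(J)$,
\[
\mathbb E\,d(y_2,c)=T_1+2^{-\ell}\sum_{v}d_\omega\big(y_1,c(\cdot,v)\big),\qquad
T_1=2^{9\ell-1}\sum_u\big(1-\omega(u)2^{-\ell}\big).
\]
Each $c(\cdot,v)$ lies in $\CC$, and each word of $\CC$ gives a word of $\CC(J)$ that does not depend on $v$. By \eqref{eq:soft}, the minimum of this expectation over $\CC(J)$ is $T_1+2^{8\ell}d(y_0,\DD)$.

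The distance $d(y_2,c)$ is a sum of at most $2^{10\ell}$ independent bits. By Hoeffding's inequality, it deviates from its mean by more than $2^{8\ell}/3$ with probability at most $2\exp(-\frac29\,2^{6\ell})$. There are at most $2^{2^{5\ell}}$ codewords. So, with probability tending to $1$,
\[
\Big|\,d\big(y_2,\CC(J)\big)-T_1-2^{8\ell}d(y_0,\DD)\Big|\leq2^{8\ell}/3 .
\]
By Lemma~\ref{lem:section} we may output $y=y_2g$ and $T=2^{m-|S\cup R|-\deg g}\big(T_1+2^{8\ell}(T_0+\tfrac12)\big)$.
\end{IEEEproof}

\section{The Weight Distribution}

Let $i(G)$ be the number of independent sets of a graph $G$. Computing $i(G)$ is \#P-complete for bipartite graphs \cite{PB83}.

\begin{theorem}\label{th:weights}
From a bipartite graph $G$ with $n\geq2$ vertices one can construct, in polynomial time, a decreasing set $I\subseteq\Mon_{3r}$ with $r=O(\log n)$ such that
\[
\RM(r-1,3r)\subseteq\CC(I)\subseteq\RM(r,3r)
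\]
and
\[
\big|\{c\in\CC(I) : |c|\equiv0\bmod8\}\big|=2^{|I|-1}\Big(1+\frac{i(G)}{2^n}\Big).
\]
Computing the weight distribution of a decreasing monomial code is therefore \#P-hard.
\end{theorem}

\begin{corollary}\label{cor:weights}
Fix $\varepsilon>0$ and $0<\rho<1$. It is \#P-hard to compute the numbers of codewords of weights $1,\dots,\lfloor N^\varepsilon\rfloor$ in a decreasing monomial code whose rate is within $\varepsilon$ of $\rho$.
\end{corollary}

\begin{remark}
The modulus $8$ cannot be replaced by $4$. On the even weight subcode of any binary linear code, $|c|/2\bmod2$ is a quadratic form, and its zeros can be counted in polynomial time. Modulo $8$ a cubic form appears, and counting the zeros of general cubic polynomials is known to be hard \cite{EK90}. Our task is to obtain a hard cubic form from a set of monomials that is decreasing.
\end{remark}

\subsection{Proof of Theorem \ref{th:weights}}

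We use the following weight congruence, in the style of McEliece \cite{M72}.

\begin{lemma}\label{lem:mod8}
Let $m=3r$ with $r\geq2$, and let $P$ have degree at most $r$. Let $\nu(P)$ be the number of partitions of $\{0,\dots,m-1\}$ into three sets $A$ such that $x^A$ occurs in $P$. Then $|P|\equiv4\nu(P)\bmod8$.
\end{lemma}
\begin{IEEEproof}
Let $F$ be the family of the index sets of the monomials of $P$. Expand $(-1)^P=\prod_{A\in F}(1-2x^A)$ over the integers and sum over all points. This gives
\[
|P|=\sum_{\emptyset\neq F'\subseteq F}(-2)^{|F'|-1}\,2^{\,m-|\bigcup F'|}.
\]
The terms with $|F'|\geq4$ are divisible by $8$. So are those with $|F'|\leq2$, since then $m-|\bigcup F'|\geq(3-|F'|)r$. A term with $|F'|=3$ equals $4$ if the three sets cover all indices, and is divisible by $8$ otherwise. Three sets of size at most $r$ that cover $3r$ indices form a partition.
\end{IEEEproof}

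Let $k=\lceil\log n\rceil+1$, $r=4k$ and $m=12k$. For a set of indices $A$, put $\sigma(A)=\sum_{i\in A}i$. Let $s=2k(m-1)$, so that the sum of all indices is $3s$. Group the indices into the $6k$ pairs $\{i,m-1-i\}$. Every union of $2k$ pairs has size $r$ and satisfies $\sigma=s$.

Split the pairs into two groups $X$ and $Y$ of $3k$ pairs each, and set aside one pair $\pi$ of $X$. We encode $G$ by the following sets.
\begin{itemize}
\item The left vertices $u$ receive distinct sets $A_u$, each a union of $2k$ pairs of $X\setminus\{\pi\}$.
\item The right vertices $v$ receive distinct sets $A_v$, each a union of $2k$ pairs of $Y$.
\item Each edge $uv$ receives the complement $A_{uv}$ of $A_u\cup A_v$.
\end{itemize}
There are enough sets, since $\binom{3k-1}{2k}\geq2^{k-1}\geq n$. All these sets are distinct, and each is a union of $2k$ pairs. Let $\Sc$ be their family.

Any two sets of the same type intersect. For the vertex sets this is because $4k>3k$, and for the edge sets it is because they all contain $\pi$. A partition of the indices into three members of $\Sc$ therefore has one set of each type. Hence these partitions are exactly the triples $\{A_u,A_v,A_{uv}\}$ with $uv$ an edge of $G$.

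Now define
\[
I\eqdef\big\{x^A : |A|<r\big\}\;\cup\;\big\{x^A : |A|=r,\ \sigma(A)<s\big\}\;\cup\;\big\{x^A : A\in\Sc\big\}.
\]
This set is decreasing. Removing a variable lowers the degree, and replacing a variable by one of smaller index preserves the degree and strictly lowers $\sigma$.

Suppose that the index sets of three monomials of $I$ partition the indices. Each then has size $r$ and satisfies $\sigma\leq s$. As the three values of $\sigma$ add up to $3s$, they all equal $s$, and the three sets lie in $\Sc$. Let $c\in\CC(I)$, and let $a_u$, $a_v$, $a_{uv}$ be its coefficients on the monomials indexed by $\Sc$. By Lemma~\ref{lem:mod8},
\[
|c|\equiv4\sum_{uv\text{ an edge}}a_u\,a_v\,a_{uv}\pmod 8 .
\]
For a uniformly random codeword these coefficients are independent uniform bits. Fix the vertex coefficients and average $(-1)^{|c|/4}$ over the edge coefficients. The result is $1$ if $a_ua_v=0$ for every edge, and $0$ otherwise. The mean of $(-1)^{|c|/4}$ over the code is thus $i(G)/2^n$, which proves the formula. Finally, $N=2^{12k}$ is polynomial in $n$.

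\subsection{Proof of Corollary \ref{cor:weights}}

Let $I\subseteq\Mon_m$ be decreasing, with rate $\rho_0$ and weight enumerator $E(z)=\sum_wE_wz^w$. Each of the following operations gives a decreasing set in $m+1$ variables.
\begin{enumerate}
\item Keep $I$ and add a new highest variable $x_m$. The rate becomes $\rho_0/2$ and the enumerator becomes $E(z^2)$.
\item Take $\Mon_m\cup x_mI$. The rate becomes $(1+\rho_0)/2$ and the enumerator becomes $\sum_wE_w(2z)^w(1+z^2)^{N-w}$.
\item Add a new lowest variable $x$ and take $I\cup xI$. The code becomes the direct sum of two copies of $\CC(I)$. The rate is unchanged and the enumerator becomes $E(z)^2$.
\end{enumerate}
In the first two cases, $E$ is recovered from the new enumerator by solving a triangular linear system.

Start from the code of Theorem~\ref{th:weights}. A bounded number of operations of the first two kinds brings the rate within $\varepsilon$ of $\rho$. Let $N_0$ and $E$ be the length and the enumerator at this point. Apply the third operation $t$ times, with $t$ minimal such that the final length $N$ satisfies $N^\varepsilon\geq N_0$. Then $N$ is polynomial in $N_0$, and the final enumerator is $E^{2^t}$. Since $E(0)=1$ and $\deg E\leq N_0$, the coefficients of $E^{2^t}$ of degree at most $N_0$ determine those of $E$, one at a time, in polynomial time. From $E$ we recover $i(G)$.

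\end{document}
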